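\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\oB}{\overline{B}}

\begin{document}
\title{Nonradial entire solutions of the H\'enon equation\\ from a Robin problem in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with positive solutions in $D^{1,2}(\R^N)$, $N\ge3$, of
$$-\Delta u=(N+\alpha)(N-2)|x|^{\alpha}u^{\frac{N+2+2\alpha}{N-2}}\quad\hbox{in }\R^N.$$
We give a short proof of the theorem of Gladiali, Grossi and Neves that continua of fast decaying nonradial solutions branch off the radial one at every positive even $\alpha$. We solve a Robin problem in the unit ball and reflect its solutions across the unit sphere. No approximation and no linear theory on an unbounded domain are needed.
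\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

Let $N\ge3$ and $\alpha>0$. Our subject is the critical H\'enon problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=C(\alpha)|x|^{\alpha}u^{p_\alpha}&\hbox{in }\R^N,\\
u>0&\hbox{in }\R^N,\\
u\in D^{1,2}(\R^N),
\end{cases}
\end{equation}
with $p_\alpha=\frac{N+2+2\alpha}{N-2}$ and $C(\alpha)=(N+\alpha)(N-2)$. As usual, $D^{1,2}(\R^N)$ consists of the functions in $L^{2N/(N-2)}(\R^N)$ with gradient in $L^2(\R^N)$. Up to the dilations $u\mapsto\lambda^{\frac{N-2}2}u(\lambda\,\cdot)$, the only radial solution is (see \cite{GS})
$$U_\alpha(x)=\left(1+|x|^{2+\alpha}\right)^{-\frac{N-2}{2+\alpha}}.$$
When $\alpha=0$ every solution is radial about some point \cite{CGS}. Gladiali, Grossi and Neves \cite{GGN} discovered that symmetry breaks at each of the values
$$\alpha_k=2(k-1),\qquad k=2,3,\dots$$
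To state their result, fix $\beta\in\big(\frac{N(N-2)}{N+2},N-2\big)$ and let $X$ be the space of the functions $u\in D^{1,2}(\R^N)$ for which
$$\|u\|_X=\max\left\{\|\nabla u\|_{L^2},\ \|(1+|x|)^\beta u\|_{L^\infty}\right\}<\infty.$$

\begin{definition}
A continuum of nonradial solutions bifurcating from $(\alpha_k,U_{\alpha_k})$ is a compact connected subset of $(0,\infty)\times X$ which contains this point, is not reduced to it, and whose other points $(\alpha,u)$ are nonradial solutions of \eqref{P}.
\end{definition}

The following is \cite[Theorem 1.6]{GGN}.

\begin{theorem}\label{main}
Let $k\ge2$ be an integer.
\begin{itemize}
\item[i)] For $k$ odd, a continuum of $O(N-1)$-invariant nonradial solutions of \eqref{P} bifurcates from $(\alpha_k,U_{\alpha_k})$.
\item[ii)] For $k$ even, at least $[\frac N2]$ distinct continua of nonradial solutions of \eqref{P} bifurcate from $(\alpha_k,U_{\alpha_k})$. Their solutions are invariant, respectively, under
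$$\G_h=O(N-h)\times O(h),\qquad 1\le h\le [\tfrac N2].$$
\end{itemize}
Each of these solutions satisfies $\limsup_{|x|\to\infty}|x|^{N-2}u(x)<\infty$.
\end{theorem}

Our aim is a short proof of this theorem. The proof also shows that the continua can be taken to be arcs, that $|x|^{N-2}u(x)$ has a positive limit, and that nonradial solutions on different arcs in ii) are not rotations of one another.

There are two obstacles to a direct use of bifurcation theory: the dilations make $U_\alpha$ degenerate for every $\alpha$, and the domain is not compact. In \cite{GGN} they are overcome by solving Dirichlet problems in expanding balls. The continua are obtained as limits, inside a small neighborhood of $(\alpha_k,U_{\alpha_k})$, of approximate ones. This calls for convergence of the spectra, uniform decay estimates, and two arguments with the Pohozaev identity which keep the limit nonradial.

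It is now well known that the first obstacle disappears in the class of functions invariant under the Kelvin transform. This device is used by Musso and Wei \cite{MW} and, in bifurcation problems, by Gladiali, Grossi and Troestler \cite{GGT} for systems, by Bonheure, Casteras and Gladiali \cite{BCG} for the Hardy--Sobolev equation, and by Pacella, Polvara and Provenzano \cite{PPP}, who combine it with the Crandall--Rabinowitz theorem in cones.

For \eqref{P} itself the closest works are those of Jiang and Xiong \cite{JX} and of Le \cite{Le}; we know the former through the account in the latter. Jiang and Xiong showed that, for even $k>\frac{N-2}2$, there is a branch along which $\alpha$ is not constant, disproving a conjecture of \cite{GGN}. Le constructed such a branch, with symmetry $\G_1$, for every even $k$. He works on the cylinder $\R\times S^{N-1}$, with perturbations which are small relative to the decaying radial profile, and uses the exponential decay of the source terms to get compactness. He also found nonradial solutions for all $\alpha>2$ by minimization. We do not address these further questions.

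These constructions still take place on a noncompact domain, where the solution tends to zero. One needs a space adapted to the decay, in which compactness, differentiability and positivity have to be verified. Here we use the Kelvin transform to remove the second obstacle as well. A Kelvin invariant function is determined by its values in the unit ball $B$, so we study
\begin{equation}\label{R}
\begin{cases}
-\Delta u=C(\alpha)|x|^{\alpha}u^{p_\alpha}&\hbox{in }B,\\
u>0&\hbox{in }\oB,\\
\partial_ru+\frac{N-2}2\,u=0&\hbox{on }\partial B,
\end{cases}
\end{equation}
where $r=|x|$. The boundary condition says exactly that $u$ and its Kelvin transform join in a $C^1$ way. It is the conformal Neumann condition familiar from the Yamabe problem with boundary \cite{E}, and the reflection is the usual doubling.

For \eqref{R} the Fredholm property is a textbook fact. Since $U_\alpha$ is bounded away from zero on $\oB$, all nearby functions are positive and the nonlinearity is smooth. Fast decay at infinity is just continuity at the origin. The linearized problem,
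\begin{equation}\label{L}
\begin{cases}
-\Delta v=V_\alpha v&\hbox{in }B,\\
\partial_rv+\frac{N-2}2\,v=0&\hbox{on }\partial B,
\end{cases}
\qquad
V_\alpha=\frac{(N+\alpha)(N+2+2\alpha)\,r^\alpha}{(1+r^{2+\alpha})^2},
\end{equation}
also becomes easier, because the function generated by the dilations is positive in $B$. Two integrations by parts then replace the singular Sturm--Liouville theory used in \cite{GGN}. Denoting by $\Y_k$ the space of homogeneous harmonic polynomials of degree $k$, we get the following counterpart of \cite[Theorem 1.3]{GGN}.

\begin{theorem}\label{kernel}
Let $k\ge2$ and $\alpha=\alpha_k$. The solutions $v\in C^2(\oB)$ of \eqref{L} are exactly the functions
$$v(x)=Y(x)\left(1+|x|^{2k}\right)^{-\frac{N+2k-2}{2k}},\qquad Y\in\Y_k.$$
\end{theorem}

Section \ref{s2} contains the proof of Theorem \ref{kernel}. In Section \ref{s3} we find branches of solutions of \eqref{R}, using Schauder theory and the Crandall--Rabinowitz theorem, both recalled there. In Section \ref{s4} we reflect them and obtain Theorem \ref{main}. The Appendix proves two known facts on the symmetry groups. No result of \cite{GGN}, or of the later papers discussed above, is assumed.

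\section{The linearized operator}\label{s2}

We start with some explicit functions. They appear in \cite[Section 2]{GGN}, and all of them can be read off from the radial solution in a suitable dimension $n$. Let $w_n(r)=(1+r^{2+\alpha})^{-\frac{n-2}{2+\alpha}}$. Differentiation gives
\begin{equation}\label{w}
w_n'=-\frac{(n-2)\,r^{1+\alpha}}{1+r^{2+\alpha}}\,w_n,\qquad
-w_n''-\frac{n-1}r\,w_n'=\frac{(n-2)(n+\alpha)\,r^\alpha}{(1+r^{2+\alpha})^2}\,w_n .
\end{equation}

Take first $n=N$. Since $U_\alpha^{p_\alpha-1}=(1+r^{2+\alpha})^{-2}$, we see that $U_\alpha$ solves \eqref{P} and \eqref{R}, and that $V_\alpha=p_\alpha C(\alpha)r^\alpha U_\alpha^{p_\alpha-1}$. Differentiating the solutions $\lambda^{\frac{N-2}2}U_\alpha(\lambda x)$ of \eqref{P} at $\lambda=1$, we find that
\begin{equation}\label{Z}
Z=\frac{1-r^{2+\alpha}}{1+r^{2+\alpha}}\,U_\alpha\qquad\hbox{satisfies}\qquad -\Delta Z=V_\alpha Z,\quad Z>0\quad\hbox{in }B.
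\end{equation}

Next take $n=N+2k$ and $Y\in\Y_k$, and put $\varphi_\alpha(x)=Y(x)\,w_n(|x|)$. As $\Delta Y=0$ and $r\partial_rY=kY$, we have $\Delta\varphi_\alpha=Y\left(w_n''+\frac{n-1}rw_n'\right)$ in $B$ and $\partial_r\varphi_\alpha=\left(k-\frac{n-2}2\right)\varphi_\alpha$ on $\partial B$. Hence, for every $\alpha>0$,
\begin{equation}\label{phi}
-\Delta\varphi_\alpha=\Lambda(\alpha)V_\alpha\varphi_\alpha\quad\hbox{in }B,\qquad
\partial_r\varphi_\alpha+\tfrac{N-2}2\,\varphi_\alpha=0\quad\hbox{on }\partial B,
\end{equation}
where $\Lambda(\alpha)=\frac{(N+2k-2)(N+2k+\alpha)}{(N+\alpha)(N+2+2\alpha)}$. Note that
\begin{equation}\label{Lambda}
\Lambda(\alpha_k)=1,\qquad \Lambda'(\alpha_k)=-\frac1{N+2k-2}-\frac1{N+4k-2}<0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{kernel}]
The functions in the statement are the $\varphi_{\alpha_k}$, which solve \eqref{L} by \eqref{phi} and \eqref{Lambda}. Conversely, let $v$ solve \eqref{L}, let $\Theta$ be a spherical harmonic of degree $j\ge0$, and set $\mu_j=j(N-2+j)$. The coefficient $f(r)=\int_{S^{N-1}}v(r\theta)\Theta(\theta)\,d\theta$ belongs to $C^2([0,1])$ and satisfies
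\begin{equation}\label{ode}
(r^{N-1}f')'+r^{N-1}V_\alpha f=\mu_j\,r^{N-3}f,\qquad f'(1)+\tfrac{N-2}2f(1)=0 .
\end{equation}

We claim that $f$ does not change sign. By \eqref{Z}, the quotient $g=f/Z$ belongs to $C^2([0,1))$ and solves $(r^{N-1}Z^2g')'=\mu_jr^{N-3}Z^2g$. Multiplying by $g$ and integrating, we get for $0<\rho<1$
$$\rho^{N-1}Z(\rho)^2\,g(\rho)g'(\rho)=\int_0^\rho Z^2\left(r^{N-1}(g')^2+\mu_jr^{N-3}g^2\right)dr\ge0 .$$
So $g^2$ is nondecreasing. Thus $g$ has no zero to the right of a point where it is nonzero, and the claim follows.

The radial part $\psi=r^kw_{N+2k}$ of $\varphi_{\alpha_k}$ is positive in $(0,1]$ and satisfies both conditions in \eqref{ode} with $j=k$. Therefore
$$(\mu_j-\mu_k)\int_0^1r^{N-3}f\psi\,dr=\Big[r^{N-1}(f'\psi-f\psi')\Big]_0^1=0 .$$
If $j\ne k$, the claim forces $f\equiv0$. If $j=k$, then $f$ is a multiple of $\psi$, because their Cauchy data at $r=1$ are proportional. Since the spherical harmonics are complete, $v(r\theta)=\psi(r)Y(\theta)$ for some $Y\in\Y_k$.
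\end{proof}

\section{The bifurcation result in the ball}\label{s3}

We use two classical theorems. The first is a special case of \cite[Theorem 6.31]{GT}, and the second is contained in \cite[Theorem 1.7]{CR}.

\begin{theorem}\label{schauder}
Let $b>0$. For every $f\in C^{0,1/2}(\oB)$ there is a unique $v\in C^{2,1/2}(\oB)$ with $\Delta v=f$ in $B$ and $\partial_rv+bv=0$ on $\partial B$.
\end{theorem}

\begin{theorem}[Crandall--Rabinowitz]\label{cr}
Let $E,F$ be Banach spaces and $\Omega\subset\R\times E$ an open neighborhood of $(a,0)$. Let $\Phi\in C^2(\Omega,F)$ satisfy $\Phi(\alpha,0)\equiv0$, and put $L_\alpha=D_v\Phi(\alpha,0)$. Assume that the kernel of $L_a$ is spanned by $\varphi\ne0$, that the range of $L_a$ has codimension one, and that $(\partial_\alpha L_\alpha)|_{\alpha=a}\,\varphi$ is not in this range. Let $E_0$ be a closed complement of $\R\varphi$ in $E$. Then there are $\delta>0$ and a continuous map $[-\delta,\delta]\ni s\mapsto(\alpha(s),\eta_s)\in\R\times E_0$ such that
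$$\alpha(0)=a,\qquad\eta_0=0,\qquad\Phi\big(\alpha(s),s\varphi+s\eta_s\big)=0 .$$
\end{theorem}

From now on $k\ge2$ is fixed and $\G$ denotes one of the groups in Theorem \ref{main}:
\begin{equation}\label{G}
\G=O(N-1)\ \hbox{ if $k$ is odd},\qquad \G=\G_h,\ \ 1\le h\le[\tfrac N2],\ \hbox{ if $k$ is even}.
\end{equation}
Here $O(N-1)$ acts on the first $N-1$ variables. By Lemma \ref{groups}\,a), the $\G$-invariant elements of $\Y_k$ are the multiples of a single polynomial $Y\ne0$. We define $\varphi_\alpha$ with this $Y$ and write $\varphi=\varphi_{\alpha_k}$.

\begin{proposition}\label{ball}
There are $\delta>0$ and a continuous injective map
$$[-\delta,\delta]\ni s\mapsto(\alpha(s),u_s)\in(1,\infty)\times C^2(\oB),\qquad(\alpha(0),u_0)=(\alpha_k,U_{\alpha_k}),$$
such that $u_s$ is a $\G$-invariant solution of \eqref{R} with $\alpha=\alpha(s)$, and is nonradial for $s\ne0$.
\end{proposition}

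\begin{proof}
Let $F$ be the space of $\G$-invariant functions in $C^{0,1/2}(\oB)$. Let $E$ be the space of $\G$-invariant functions in $C^{2,1/2}(\oB)$ which satisfy the boundary condition in \eqref{R}. On the open set $\Omega=\{(\alpha,v)\in(1,\infty)\times E:\ U_\alpha+v>0\hbox{ in }\oB\}$ define
$$\Phi(\alpha,v)=\Delta(U_\alpha+v)+C(\alpha)|x|^\alpha(U_\alpha+v)^{p_\alpha}\in F .$$
Then $\Phi(\alpha,0)=0$. We check the other hypotheses of Theorem \ref{cr} at $a=\alpha_k$.

\medskip\noindent
{\em Smoothness.} For an integer $m\ge0$, the map $t\mapsto|x|^t$ is smooth from $(m,\infty)$ to $C^m(\oB)$, with derivatives $|x|^t(\log|x|)^i$. Also, $(p,u)\mapsto u^p=\exp(p\log u)$ is smooth for $p\in\R$ and $\min_{\oB}u>0$ in each of the Banach algebras $C^3(\oB)$ and $C^{0,1/2}(\oB)$. It follows that $\alpha\mapsto U_\alpha$ and $\alpha\mapsto\varphi_\alpha$ are smooth from $(1,\infty)$ to $E$, and that $\Phi$ is smooth, with $L_\alpha=\Delta+V_\alpha$.

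\medskip\noindent
{\em Kernel and range.} By Theorem \ref{schauder}, $\Delta:E\to F$ is an isomorphism; the symmetry is preserved because of uniqueness. Multiplication by $V_\alpha$ is compact from $E$ to $F$. So $L=L_{\alpha_k}$ is a Fredholm operator of index zero. Its kernel is $\R\varphi$ by Theorem \ref{kernel} and the choice of $Y$. Hence its range has codimension one.

\medskip\noindent
{\em Transversality.} For $v\in E$ the boundary terms in Green's formula cancel, and so
\begin{equation}\label{green}
\int_B\varphi\,Lv=\int_Bv\,L\varphi=0 .
\end{equation}
By \eqref{phi} we have $L_\alpha\varphi_\alpha=(1-\Lambda(\alpha))V_\alpha\varphi_\alpha$. Denoting by a dot the derivative in $\alpha$ at $\alpha_k$, we get $\dot L\varphi+L\dot\varphi=-\Lambda'(\alpha_k)V_{\alpha_k}\varphi$, with $\dot\varphi\in E$. Now \eqref{green} and \eqref{Lambda} give
$$\int_B\varphi\,\dot L\varphi=-\Lambda'(\alpha_k)\int_BV_{\alpha_k}\varphi^2>0 .$$
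By \eqref{green} again, $\dot L\varphi$ is not in the range of $L$.

\medskip
We apply Theorem \ref{cr} with $E_0=\{v\in E:\int_Bv\varphi=0\}$ and obtain the solutions
$$u_s=U_{\alpha(s)}+s\varphi+s\eta_s$$
of \eqref{R}. Since $Y$ has zero mean on spheres centered at the origin, $\varphi$ is orthogonal in $L^2(B)$ to all radial functions. Thus $\int_Bu_s\varphi=s\int_B\varphi^2$. This shows both that $s\mapsto u_s$ is injective and that $u_s$ is nonradial for $s\ne0$.
\end{proof}

\section{Proof of the main theorem}\label{s4}

We extend a function $u$ on $\oB$ to $\R^N$ by setting
$$\widetilde u(x)=u(x)\quad\hbox{if }|x|\le1,\qquad
\widetilde u(x)=|x|^{2-N}u\left(\frac x{|x|^2}\right)\quad\hbox{if }|x|>1 .$$

\begin{lemma}\label{reflect}
The linear map $u\mapsto\widetilde u$ is bounded from $C^1(\oB)$ to $X$, and $|x|^{N-2}\widetilde u(x)\to u(0)$ as $|x|\to\infty$. If $u\in C^2(\oB)$ solves \eqref{R}, then $\widetilde u$ is a classical solution of \eqref{P}.
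\end{lemma}

\begin{proof}
The function $\widetilde u$ is continuous and is $C^1$ up to $\partial B$ from either side. Moreover
$$|\widetilde u(x)|+|x|\,|\nabla\widetilde u(x)|\le c_N\|u\|_{C^1(\oB)}\,|x|^{2-N}\qquad\hbox{for }|x|>1 .$$
Since $N\ge3$ and $\beta<N-2$, this proves the boundedness. The limit at infinity is immediate from the definition.

Let $u$ solve \eqref{R}. Then $\widetilde u>0$. For $|x|>1$, the formula for the Laplacian of a Kelvin transform and the identity $(N-2)p_\alpha=N+2+2\alpha$ give
$$-\Delta\widetilde u(x)=|x|^{-N-2}(-\Delta u)\left(\frac x{|x|^2}\right)
=C(\alpha)|x|^{-N-2-\alpha+(N-2)p_\alpha}\,\widetilde u^{\,p_\alpha}
=C(\alpha)|x|^\alpha\,\widetilde u^{\,p_\alpha}.$$
On $\partial B$ the radial derivative of $\widetilde u$ from outside is $(2-N)u-\partial_ru$, which equals $\partial_ru$ by the boundary condition. So $\widetilde u\in C^1(\R^N)$. The tangential derivatives of $\nabla\widetilde u$ from the two sides then agree on $\partial B$, and by the equation so do the values of $\partial_r^2\widetilde u$. Hence $\widetilde u\in C^2(\R^N)$ and it solves \eqref{P}.
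\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each group $\G$ in \eqref{G}, take the curve of Proposition \ref{ball} and set
$$\mathcal C(\G)=\big\{(\alpha(s),\widetilde u_s):\ |s|\le\delta\big\}.$$
The extension of $U_\alpha|_{\oB}$ is $U_\alpha$ itself. So, by Lemma \ref{reflect}, $\mathcal C(\G)$ is a compact arc in $(0,\infty)\times X$ passing through $(\alpha_k,U_{\alpha_k})$. Its other points are $\G$-invariant nonradial solutions of \eqref{P}, and $|x|^{N-2}\widetilde u_s(x)\to u_s(0)\in(0,\infty)$ as $|x|\to\infty$. This proves i) and the decay. If $k$ is even, Lemma \ref{groups}\,b) shows that any two of the $[\frac N2]$ arcs $\mathcal C(\G_h)$ meet only at $(\alpha_k,U_{\alpha_k})$, even if one of them is rotated. This proves ii).
\end{proof}

\appendix
\section{Appendix. Two facts on the symmetry groups}

The use of the groups \eqref{G}, and the facts below, go back to Smoller and Wasserman \cite{SW86,SW90}. We include direct proofs.

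\begin{lemma}\label{groups}
{\rm a)} For $\G$ as in \eqref{G}, the $\G$-invariant elements of $\Y_k$ form a space of dimension one.

\noindent{\rm b)} Let $1\le h<l\le[\frac N2]$. A function on $\R^N$ which is invariant under $\G_h$ and under a conjugate of $\G_l$ in $O(N)$ is radial.
\end{lemma}

\begin{proof}
a) Write $x=(y,z)\in\R^{N-h}\times\R^h$. If $k$ is odd take $h=1$ and $t=z$; if $k$ is even take $t=|z|$. An invariant polynomial is determined by its restriction to the $(x_1,x_N)$-plane, which is even in $x_1$. So the invariant homogeneous polynomials of degree $k$ are the sums $\sum_{i=0}^{[k/2]}c_i|y|^{2i}t^{k-2i}$. Such a sum is harmonic if and only if
$$(2i+2)(2i+N-h)\,c_{i+1}+(k-2i)(k-2i+h-2)\,c_i=0\qquad\hbox{for }0\le i<[\tfrac k2].$$
Thus $c_0$ is free and determines the other coefficients.

b) The second group is $O(Q)\times O(Q^\perp)$ for some subspace $Q$ of dimension $l$. Both $Q$ and $Q^\perp$ have dimension greater than $h$, so each contains a unit vector of $P=\R^{N-h}\times\{0\}$. The second group therefore moves any point $x$ into $P$, and then $\G_h$ moves it to $(|x|,0,\dots,0)$.
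\end{proof}

\end{document}
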